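\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\title{Small-sum blocks in $\{-1,1\}$-sequences by packing and covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caro, Hansberg and Montejano found the exact length from which on every $\{-1,1\}$-sequence with sum in $[-q,q]$ has $k$ consecutive terms with sum in $[-t,t]$, and they described the extremal sequences. We prove their bound in a few lines and without case distinctions: the positive terms are counted by packing blocks into the sequence, and the negative terms by covering it with blocks. Equality in the covering count leads to the extremal sequences. The same two counts give Sun's exact threshold for zero-sum sequences on two arbitrary values.
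\end{abstract}

\section{Introduction}

Discrepancy theory shows that a sequence of signs must be unbalanced somewhere. By a theorem of Roth \cite{Ro}, every $f:[n]\to\{-1,1\}$ has a sum of absolute value $\Omega(n^{1/4})$ on some arithmetic progression, and Matou\v{s}ek and Spencer \cite{MS} proved that this order is correct. Caro, Hansberg and Montejano \cite{CHM} asked when a sequence must instead be nearly \emph{balanced} on $k$ consecutive terms. For integers $q\ge0$ and $0\le t<k$ with $t\equiv k\pmod 2$, let $s$ be the remainder of $q+\frac{k-t-2}{2}$ on division by $t+2$, and put
\begin{equation}\label{eq:defN}
N=\frac{k^2}{2(t+2)}+\frac{q-s}{t+2}\,k-\frac t2+s.
\end{equation}
Their main theorem says that a $\{-1,1\}$-sequence of length at least $\max\{k,N\}$ with sum in $[-q,q]$ has $k$ consecutive terms with sum in $[-t,t]$. They also showed that the bound is sharp and found all extremal sequences \cite[Theorems 2.2 and 2.7]{CHM}. Sun \cite{Sun} later obtained the exact threshold for zero-sum blocks in zero-sum sequences with values in $\{-\alpha,\beta\}$.

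In Section 2 we give a simpler proof of the whole result of Caro, Hansberg and Montejano: the bound is Theorem \ref{thm:main}, and its sharpness and the extremal sequences are Theorem \ref{thm:sharp}. No outside result is used.

The earlier proofs known to us, those of \cite{CHM} and \cite[Section 2]{Sun}, share one plan. They first slide a block along a counterexample to see that all block sums have the same sign. They then cut the sequence into full blocks and a remainder, estimate the remainder by means of the last $k$ terms, and reach separate contradictions according to whether the number of full blocks equals or exceeds a critical value. For his exact threshold, Sun also counts the negative terms of the remainder.

We keep the sliding step, which is the idea of \cite[Lemma 2.1]{CHM}, and we use the same blocks. The difference is that we count the two signs separately over the whole sequence. Subtracting the counts bounds the number of full blocks, and using the count of negative terms a second time bounds the length by exactly $N-1$. Thus neither the length nor the sum of the remainder has to be estimated, and the cases disappear. For the extremal sequences we tile from both ends, as in \cite{CHM}, but a single identity replaces both the case analysis for sufficiency and the separate proof that the ordering condition is necessary. In Section 3 we show that the same counts also replace the nested cases in the proof of Sun's threshold.

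\section{Existence of small-sum blocks}

We write $[n]=\{1,\dots,n\}$ and call an interval of $k$ integers in $[n]$ a \emph{$k$-block}. For a function $f$ on $[n]$ and $Y\subseteq[n]$, let $f(Y)=\sum_{i\in Y}f(i)$. A position $i$ is \emph{positive} or \emph{negative} according to the sign of $f(i)$, and $\nu(Y)$ is the number of negative positions in $Y$.

Throughout this section, $k,t,q,s$ and $N$ are as in the introduction. Define the non-negative integers
\[
a=\frac{k-t-2}{2},\qquad m=\left\lfloor\frac{q+a}{t+2}\right\rfloor,
\]
so that $k=2a+t+2$ and $q+a=m(t+2)+s$. Since $\frac k2+q-s=(m+\frac12)(t+2)$, the first two terms of \eqref{eq:defN} add up to $(m+\frac12)k$. Hence
\begin{equation}\label{eq:N}
N-1=mk+a+s=q+2a(m+1).
\end{equation}

\begin{lemma}\label{lem:slide}
Let $n\ge k$ and $f:[n]\to\{-1,1\}$. Then $|f(B)|>t$ for all $k$-blocks $B$ if and only if one of $f$ and $-f$ satisfies
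\begin{equation}\label{eq:few}
\nu(B)\le a\quad\text{for all $k$-blocks }B.
\end{equation}
\end{lemma}

\begin{proof}
As $f(B)=k-2\nu(B)$, condition \eqref{eq:few} says that all block sums are at least $t+2$. This gives one direction. For the other, $|f(B)|>t$ implies $|f(B)|\ge t+2\ge2$ by parity. Moving a block by one position changes its sum by at most $2$, so all block sums have the same sign.
\end{proof}

\begin{theorem}[Caro, Hansberg and Montejano]\label{thm:main}
If $n\ge\max\{k,N\}$ and $f:[n]\to\{-1,1\}$ satisfies $|f([n])|\le q$, then $|f(B)|\le t$ for some $k$-block $B$.
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{lem:slide} we may assume \eqref{eq:few}. Let $f$ have $x$ negative and $y$ positive positions, and put $j=\lfloor n/k\rfloor$. The interval $[n]$ contains $j$ disjoint $k$-blocks and, as $n\ge k$, it is covered by at most $j+1$ $k$-blocks. Therefore
\begin{equation}\label{eq:count}
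y\ge j(k-a)\qquad\text{and}\qquad x\le (j+1)a.
\end{equation}
Subtracting, we get $q\ge y-x\ge j(t+2)-a$, so $j\le m$. But then
\[
n=(y-x)+2x\le q+2a(m+1)=N-1,
\]
a contradiction.
\end{proof}

The hypothesis $n\ge k$ is needed for a $k$-block to exist, so for sharpness we assume $N>k$ and consider $n=N-1$. By \eqref{eq:N} we have $n=mk+r$, where $r=a+s\le a+t+1<k$. In particular $m\ge1$. Cut $[n]$ into consecutive intervals
\[
R_1,\ T_1,\ R_2,\ T_2,\ \dots,\ R_m,\ T_m,\ R_{m+1},\qquad |R_i|=r,\quad |T_i|=k-r,
\]
where the $R_i$ may be empty. The family $\mathcal F_{k,t,q}$ of \cite{CHM} consists of the functions $\pm f$, where $f:[n]\to\{-1,1\}$ obeys the following two rules.
\begin{itemize}
\item[(F1)] No $T_i$ contains a negative position. Each $R_i$ contains exactly $a$ negative positions, and hence $s$ positive ones $p^i_1<\dots<p^i_s$.
\item[(F2)] $p^{i+1}_\ell\le p^i_\ell+k$ for all $i\in[m]$ and $\ell\in[s]$.
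\end{itemize}
The family is not empty: it contains the $k$-periodic sequence that starts with $a$ negative terms followed by $k-a$ positive ones.

\begin{example}
For $k=8$ and $t=q=0$ we have $a=3$, $m=s=1$, $r=4$ and $n=12$. Each of $R_1$ and $R_2$ has one plus sign, and (F2) says that its place in $R_2$ is no later than its place in $R_1$. One of the ten possibilities is
\[
\underbrace{-\;-\;+\;-}_{R_1}\ \ \underbrace{+\;+\;+\;+}_{T_1}\ \ \underbrace{-\;+\;-\;-}_{R_2}.
\]
\end{example}

\begin{theorem}[Caro, Hansberg and Montejano]\label{thm:sharp}
Let $N>k$ and $n=N-1$. The functions $f:[n]\to\{-1,1\}$ with $|f([n])|\le q$ and $|f(B)|>t$ for all $k$-blocks $B$ are exactly the members of $\mathcal F_{k,t,q}$. All of them have $|f([n])|=q$.
\end{theorem}

\begin{proof}
Rule (F1) gives $f([n])=n-2a(m+1)=q$ by \eqref{eq:N}. In view of Lemma \ref{lem:slide}, it remains to prove two claims.

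\medskip\noindent
\emph{Claim 1: If $f([n])\le q$ and \eqref{eq:few} holds, then (F1) holds.}

We have $\nu([n])\ge(n-q)/2=a(m+1)$. For $i\in[m]$, lay $i$ consecutive $k$-blocks from the left end of $[n]$ and $m+1-i$ from the right end. They cover $T_i$ twice and every other position once, so
\[
\nu([n])+\nu(T_i)\le a(m+1).
\]
Thus $\nu(T_i)=0$ for all $i$, and the $m+1$ intervals $R_i$ together contain $a(m+1)$ negative positions. Each $R_i$ lies in a $k$-block, so it contains at most $a$ of them, and therefore exactly $a$.

\medskip\noindent
\emph{Claim 2: If (F1) holds, then \eqref{eq:few} is equivalent to (F2).}

A $k$-block that meets at most one $R_i$ has at most $a$ negative positions. Every other $k$-block is among the blocks $B_{i,u}$, for $i\in[m]$ and $0\le u\le r$, obtained from $R_i\cup T_i$ by exchanging the first $u$ positions of $R_i$ for the first $u$ positions of $R_{i+1}$. Let $c_i(u)$ count the positive positions among the first $u$ of $R_i$. Then
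\[
\nu(B_{i,u})=a+c_i(u)-c_{i+1}(u).
\]
So \eqref{eq:few} holds if and only if $c_i(u)\le c_{i+1}(u)$ for all $i$ and $u$. This is (F2), because $c_i(u)\ge\ell$ exactly when $p^i_\ell\le(i-1)k+u$.
\end{proof}

\section{A simple application}

The inequalities \eqref{eq:count} follow from \eqref{eq:few} alone, for any $0\le a<k$ and whatever the sizes of the terms. We use them to recover, in a different form, the threshold that Sun \cite{Sun} determined in answer to \cite[Problem 1]{CHM}.

Let $\alpha,\beta$ be coprime positive integers and let $k=(\alpha+\beta)h$ for a positive integer $h$. Let $J=J(\alpha,\beta)$ be the largest integer $j\ge0$ with $\lceil j/\alpha\rceil+\lceil (j+1)/\beta\rceil\le h$, and put
\[
L(\alpha,\beta)=k(J+1)-(\alpha+\beta)\left\lceil\frac{J+1}{\beta}\right\rceil,
\qquad L=\max\{L(\alpha,\beta),L(\beta,\alpha)\}.
\]

\begin{proposition}
If $n\ge k$ and $f:[n]\to\{-\alpha,\beta\}$ has $f([n])=0$ but no $k$-block of sum zero, then $n\le L$. If $L\ge k$, such a function exists for $n=L$.
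\end{proposition}

\begin{proof}
A $k$-block has sum $f(B)=(\alpha+\beta)(\beta h-\nu(B))$, and moving it by one position changes $\nu(B)$ by at most $1$. So all block sums have the same sign. Replacing $f$ by $-f$ and exchanging $\alpha$ with $\beta$ if necessary, we obtain \eqref{eq:few} with $a=\beta h-1$ and $k-a=\alpha h+1$.

Since $f([n])=0$, the numbers of negative and positive positions are $x=\beta z$ and $y=\alpha z$ for an integer $z$. In these terms \eqref{eq:count} is equivalent to
\begin{equation}\label{eq:z}
jh+\left\lceil\frac j\alpha\right\rceil\le z\le(j+1)h-\left\lceil\frac{j+1}\beta\right\rceil.
\end{equation}
Comparing the two ends gives $j\le J$. The right end is non-decreasing in $j$, so $n=(\alpha+\beta)z\le L(\alpha,\beta)$.

For the construction we may assume, by the same symmetry, that $L=L(\alpha,\beta)$. Take $j=J$ and let $z$ be the right end of \eqref{eq:z}. Then $x=\beta z$ and $y=\alpha z$ satisfy \eqref{eq:count}, and $x+y=L$. Distribute $x$ terms $-\alpha$ among $j+1$ possibly empty runs of length at most $a$. Put $k-a$ terms $\beta$ between each two successive runs, and the remaining $y-j(k-a)$ terms $\beta$ at the end. The total sum is zero. Every $k$-block meets at most one negative run or contains $k-a$ positive terms. In either event it has at most $a$ negative terms, so its sum is positive.
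\end{proof}

\end{document}
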